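\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Exact conditions for spatial decay in optimal control]{Spatial decay in elliptic and parabolic optimal control: exact conditions, rates and thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize when local perturbations of linear-quadratic optimal control problems for elliptic and parabolic equations decay exponentially in space, uniformly in the domain and the time horizon. G\"ottlich, Schaller and Worthmann proved such decay when the differential operator can be made coercive by feedback and by output injection. We replace this hypothesis by two Hautus-type inequalities that are necessary and sufficient, and we obtain a decay rate of optimal order in their constants. For distributed control and observation and Lipschitz diffusion, the inequalities hold whenever the two regions are thick, however unstable the equation is. The regions may be merely measurable, disjoint, time-dependent and of arbitrarily small density. For the Poisson, Helmholtz and heat equations, thickness is also necessary. The parabolic result extends to box constraints on the control.
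\end{abstract}
\maketitle

\noindent\textbf{Mathematics subject classifications (2020).} 35Q93, 49K40, 93B07, 35B60

\section{Introduction}
Let $A$ be a second-order differential operator, not necessarily invertible, on a bounded Lipschitz domain $\Omega\subset\R^d$. This paper concerns the problem
\begin{equation}\label{eq:ocp}
\min_{(y,u)\in V\times U}\ \tfrac12\|C(y-y_d)\|_Y^2+\tfrac12\|u\|_U^2\qquad\text{subject to}\qquad Ay+Bu=f
\end{equation}
and its parabolic counterpart. We ask when the effect of a local change in the data decays exponentially with the distance, with constants independent of $\Omega$. Local mesh refinement and domain decomposition rely on this property.

G\"ottlich, Schaller and Worthmann \cite[Theorems 2, 9, 13, 15]{GSW} proved such decay if there are uniformly bounded operators $K_B,K_C$ and a uniform $\alpha>0$ with
\begin{equation}\label{eq:coercive}
\langle(A+BK_B)y,y\rangle\ge\alpha\|y\|_V^2,\qquad\langle(A+K_CC)y,y\rangle\ge\alpha\|y\|_V^2 .
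\end{equation}
Their rate is of order $1/\|M^{-1}\|$, where $M$ is the operator of the optimality system. Condition \eqref{eq:coercive} forces $A$ itself to be coercive on functions that vanish on the control region. For the Helmholtz equation, it therefore fails as soon as one sufficiently large ball is uncontrolled.

We recall the related literature. The subsequent paper \cite{GOSW} allows stabilization with overshoot and characterizes the suitable control regions for one-dimensional transport and wave equations; see \cite{OSW} for boundary control. As its authors point out, the decay theorem of \cite{GOSW} excludes generators of order two. Finite-dimensional nonlinear problems on graphs are treated in \cite{SAZ,GS}. For decay in time, see \cite{GSS} and the necessary conditions in \cite{GL}. Thick sets are known to characterize null controllability \cite{EV,WWZZ} and stabilizability \cite{HWW} of the heat equation on $\R^d$. Measurable control sets are treated for Lipschitz metrics in \cite{BM} and for bounded space-time potentials in \cite{WZ}. For moving sets in $\R^d$, thickness averaged over time characterizes approximate null controllability with uniform cost \cite{AM}, but does not suffice for exact observability \cite{WZ}. These works on thick sets do not address the spatial decay of optimal solutions.

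Our main results are the following.
\begin{enumerate}
\item \emph{An exact condition.} Uniform exponential decay holds if and only if
\begin{equation}\label{eq:hautus}
K_o^{-1}\|y\|_V\le\|Ay\|_{V^*}+\|Cy\|_Y,\qquad K_c^{-1}\|p\|_V\le\|A^*p\|_{V^*}+\|B^*p\|_U
\end{equation}
for all $y,p\in V$, with uniform constants $K_o,K_c$. The parabolic condition is analogous (Theorems~\ref{thm:main} and~\ref{thm:parabolic}).
\item \emph{The rate.} We obtain a rate of order $1/(K_oK_c)$, and this order is optimal. Inside regions that are both controlled and observed, the rate depends only on the bounds for the coefficients (Corollary~\ref{cor:walls}). This can exceed the rate of \cite{GSW} by an exponentially large factor.
\item \emph{The geometry.} For Lipschitz diffusion, thick control and observation regions give exponential decay without any coercivity or smallness assumption. For the Poisson, Helmholtz and heat equations on growing domains, thickness is also necessary (Theorem~\ref{thm:thick}). Corollary~\ref{cor:box} extends the sufficiency to control constraints.
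\end{enumerate}

Conjugation with an exponential weight goes back to Combes and Thomas \cite{CT} and is also the method of \cite{GSW}. The idea of a position-dependent rate is Agmon's \cite{Ag}; we use observability where he uses positivity. The unweighted bound on $M^{-1}$ is a form of Brezzi's theory \cite{Br}, and the parabolic condition is related to the weak observability of \cite{TWX}. The geometric result combines a compactness--uniqueness argument with the unique continuation theorem of \cite{EFV}. Its constants are therefore not explicit.

Section~\ref{sec:motivation} examines a one-dimensional model. Sections~\ref{sec:elliptic} and~\ref{sec:parabolic} treat elliptic and parabolic problems, Section~\ref{sec:thick} treats thick sets, and Section~\ref{sec:conclusion} concludes.

\medskip
\noindent\textbf{Notation.} The space $V$ consists of the functions in $H^1(\Omega)$ that vanish on a given, possibly empty, part of $\partial\Omega$. It carries the $H^1$-norm. The spaces $U$ and $Y$ are $L^2$-spaces with respect to measures on $\overline\Omega$. Lipschitz functions $\rho$ act on $V^*$ by $\langle\rho f,v\rangle=\langle f,\rho v\rangle$. Products carry the Hilbert norm, and we drop indices of norms when the space is clear. We write $\Ball_r(x)$ for Euclidean balls and $\lesssim$ for inequalities up to a constant. For a bounded measurable $m\ge0$ we set
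\[
\|v\|_m^2=\int_\Omega m^2\,(|v|^2+|\nabla v|^2),\qquad\|f\|_m^*=\sup\{\langle f,v\rangle:v\in V,\ \|v\|_m\le1\}\in[0,\infty].
\]
If $m\le1$, then $\|f\|_{V^*}\le\|f\|_m^*$. If $m>0$ is constant, then $\|f\|_m^*=\|f\|_{V^*}/m$.

\section{Motivation: The Helmholtz equation on an interval}\label{sec:motivation}
Let $A=-\partial_x^2-1$, $B=\beta_c\chi_S$ and $C=\beta_o\chi_S$, where $S\subset\R$ and $\beta_c,\beta_o\in(0,1]$. Away from a perturbation, the changes in state and adjoint state satisfy $Ay=\beta_c^2\chi_Sp$ and $Ap=-\beta_o^2\chi_Sy$. Hence $w=\beta_oy-\mathrm{i}\beta_cp$ solves
\begin{equation}\label{eq:ode}
-w''=(1+\mathrm{i}\beta_o\beta_c\chi_S)\,w .
\end{equation}
Let $\xi$ be the root of $\xi^2=1+\mathrm{i}\beta_o\beta_c$ in the upper half-plane. Then $\beta_o\beta_c/3\le\operatorname{Im}\xi\le\beta_o\beta_c/2$.

\medskip
\noindent\textbf{Full control: the rate is a product.} For $S=\R$, the decaying solution on $x>0$ is $e^{\mathrm{i}\xi x}$. Control and observation enter the rate only through $\beta_o\beta_c$.

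\medskip
\noindent\textbf{Gaps: coercivity is lost, decay is not.} Let $S$ be a union of intervals separated by gaps with lengths in $2\pi\mathbb{N}$. Let $y$ be one arch of a sine function inside a gap, extended by zero. Then $\langle(A+BK_B)y,y\rangle=0$ for every $K_B$, so \eqref{eq:coercive} fails. However, $(w,w')$ takes the same value at both ends of a gap. Thus \eqref{eq:ode} has a solution with
\[
w(x)=\exp\big(\mathrm{i}\xi\,|S\cap(0,x)|\big)\qquad\text{for }x\in S,\ x>0 .
\]
The decay is governed by the length of the controlled region that has been crossed. Both features reappear in the general theory.

\section{Spatial decay: Elliptic problems}\label{sec:elliptic}
\begin{assumption}\label{as:standing}
There is $\Lambda\ge1$ such that
\[
\langle Ay,v\rangle=\int_\Omega a\nabla y\cdot\nabla v+(b\cdot\nabla y)\,v+c\,yv
\]
with measurable coefficients satisfying $|a|,|b|,|c|\le\Lambda$. The operators $B\in L(U,V^*)$ and $C\in L(V,Y)$ have norm at most $\Lambda$ and commute with multiplication by Lipschitz functions.
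\end{assumption}
This is the setting of \cite{GSW}, and it includes distributed and Neumann boundary control. With $Z=V\times U\times V$, the optimality system of \eqref{eq:ocp} is $M(y,u,p)=(C^*Cy_d,0,f)$, where
\[
M:Z\to Z^*,\qquad M(y,u,p)=(C^*Cy+A^*p,\ u+B^*p,\ Ay+Bu).
\]
By linearity, the change caused by a perturbation $\varepsilon=(\varepsilon_1,\varepsilon_2,\varepsilon_3)\in Z^*$ solves
\begin{equation}\label{eq:system}
M(y,u,p)=\varepsilon .
\end{equation}
Testing the three equations with $y$, $u$ and $-p$ and adding gives
\begin{equation}\label{eq:energy}
\|Cy\|^2+\|u\|^2=\langle\varepsilon_1,y\rangle+\langle\varepsilon_2,u\rangle-\langle\varepsilon_3,p\rangle .
\end{equation}

\subsection{Weighted bounds on the solution operator}
We measure the state and the adjoint state with different weights, which may vary in space and may vanish.

\begin{definition}\label{def:admissible}
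A pair of measurable functions $m_o,m_c:\Omega\to[0,1]$ is \emph{admissible} if, for all $y,p\in V$, $u\in U$ and $w\in Y$,
\begin{align}
\|y\|_{m_o}&\le\|Cy\|+\|u\|+\|Ay+Bu\|^*_{m_c},\label{eq:adm1}\\
\|p\|_{m_c}&\le\|B^*p\|+\|w\|+\|A^*p+C^*w\|^*_{m_o}.\label{eq:adm2}
\end{align}
\end{definition}

\begin{lemma}\label{lem:admissible}
\textup{(a)} Let $m_o,m_c:\Omega\to[0,1]$ satisfy $\|y\|_{m_o}\le\|Ay\|_{V^*}+\|Cy\|$ and $\|p\|_{m_c}\le\|A^*p\|_{V^*}+\|B^*p\|$ for all $y,p\in V$. Then $(m_o/\Lambda,m_c/\Lambda)$ is admissible.

\textup{(b)} If $M$ is bijective and $\|M^{-1}\|\le K$ with $K\ge1$, then $m_o=m_c=K^{-1/2}$ is admissible.
\end{lemma}
\begin{proof}
Part (a) follows from $\|Ay\|_{V^*}\le\|Ay+Bu\|^*_{m_c/\Lambda}+\Lambda\|u\|$ and the analogous bound for $A^*p$.

For (b), let $\|g\|_{V^*}=1$ and $(y',u',p')=M^{-1}(g,0,0)$. Then $\|p'\|\le K$, and \eqref{eq:energy} gives $\|Cy'\|^2+\|u'\|^2\le K$. Since $u'=-B^*p'$,
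\[
\langle g,y\rangle=\langle Cy',Cy\rangle+\langle u',u\rangle+\langle Ay+Bu,p'\rangle\le\sqrt K(\|Cy\|+\|u\|)+K\|Ay+Bu\|_{V^*}.
\]
Taking the supremum over $g$ yields \eqref{eq:adm1}. For $(y',u',p')=M^{-1}(0,0,g)$ we have
\[
\langle g,p\rangle=\langle u',B^*p\rangle-\langle Cy',w\rangle+\langle A^*p+C^*w,y'\rangle,
\]
and \eqref{eq:adm2} follows in the same way.
\end{proof}

For an admissible pair we abbreviate
\[
N(y,u,p)=\|y\|_{m_o}+\|u\|+\|p\|_{m_c},\qquad N^*(\varepsilon)=\|\varepsilon_1\|^*_{m_o}+\|\varepsilon_2\|+\|\varepsilon_3\|^*_{m_c}.
\]

\begin{lemma}\label{lem:apriori}
Every solution of \eqref{eq:system} satisfies $N(y,u,p)\le20\,N^*(\varepsilon)$.
\end{lemma}
\begin{proof}
We may assume $N^*<\infty$. Put $E=\|Cy\|+\|u\|$. By \eqref{eq:energy}, $E^2\le2NN^*$. Inequality \eqref{eq:adm1} gives $\|y\|_{m_o}\le E+\|\varepsilon_3\|^*_{m_c}$. Inequality \eqref{eq:adm2} with $w=Cy$ and $B^*p=\varepsilon_2-u$ gives $\|p\|_{m_c}\le E+\|\varepsilon_2\|+\|\varepsilon_1\|^*_{m_o}$. Therefore
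\[
N\le3E+N^*\le\sqrt{18NN^*}+N^*\le\tfrac12N+10N^*.\qedhere
\]
\end{proof}

\subsection{Characterization of exponential decay}
For Lipschitz $\rho$, the product rule gives
\begin{equation}\label{eq:commutator}
\langle A(\rho y)-\rho Ay,v\rangle=\int_\Omega y\,a\nabla\rho\cdot\nabla v-v\,a\nabla y\cdot\nabla\rho+(b\cdot\nabla\rho)\,yv .
\end{equation}
In the optimality system, this commutator only pairs the state with the adjoint state. This is why the product of the two weights determines the rate.

\begin{theorem}\label{thm:agmon}
Let $(m_o,m_c)$ be admissible, and let $\psi$ be Lipschitz with
\[
|\nabla\psi|\le\frac{m_o\,m_c}{120\Lambda}\quad\text{a.e.\ in }\Omega .
\]
Then every solution of \eqref{eq:system} satisfies $N(e^\psi y,e^\psi u,e^\psi p)\le40\,N^*(e^\psi\varepsilon)$.
\end{theorem}
\begin{proof}
By \eqref{eq:commutator} with $\rho=e^\psi$, we have $e^\psi Ae^{-\psi}=A-F_\psi$, where
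\[
\langle F_\psi h,v\rangle=\int_\Omega h\,a\nabla\psi\cdot\nabla v-v\,a(\nabla h-h\nabla\psi)\cdot\nabla\psi+(b\cdot\nabla\psi)\,hv .
\]
Since $|\nabla\psi|\le1$,
\begin{equation}\label{eq:F}
|\langle F_{\pm\psi}h,v\rangle|\le\Lambda\int_\Omega|\nabla\psi|\big(|h||\nabla v|+|\nabla h||v|+2|h||v|\big)\le\tfrac1{40}\|h\|_{m_o}\|v\|_{m_c}.
\end{equation}
Taking adjoints gives $e^\psi A^*e^{-\psi}=A^*-F_{-\psi}^*$. The operators $B,C,B^*,C^*$ commute with $e^\psi$. Hence $(\tilde y,\tilde u,\tilde p)=e^\psi(y,u,p)$ solves
\[
M(\tilde y,\tilde u,\tilde p)=e^\psi\varepsilon+(F_{-\psi}^*\tilde p,\,0,\,F_\psi\tilde y).
\]
By \eqref{eq:F}, $\|F^*_{-\psi}\tilde p\|^*_{m_o}\le\frac1{40}\|\tilde p\|_{m_c}$ and $\|F_\psi\tilde y\|^*_{m_c}\le\frac1{40}\|\tilde y\|_{m_o}$. Lemma~\ref{lem:apriori} now gives $N(\tilde y,\tilde u,\tilde p)\le20N^*(e^\psi\varepsilon)+\frac12N(\tilde y,\tilde u,\tilde p)$, and the last term is finite.
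\end{proof}

We come to the main result of this section. A perturbation $\varepsilon$ is \emph{supported in} a set if $\theta\varepsilon=\varepsilon$ for every Lipschitz $\theta$ that equals one on this set.

\begin{theorem}\label{thm:main}
Consider a family of problems satisfying Assumption~\ref{as:standing} with the same $\Lambda$. The following statements are equivalent, where all constants are uniform over the family.
\begin{enumerate}
\item[(i)] The inequalities \eqref{eq:hautus} hold for some $K_o,K_c\in[1,\infty)$.
\item[(ii)] $M$ is bijective and $\|M^{-1}\|\le K$ for some $K$.
\item[(iii)] $M$ is bijective, and there are $\mu,K>0$ such that
\begin{equation}\label{eq:decay}
\|e^\psi M^{-1}\varepsilon\|_Z\le K\|e^\psi\varepsilon\|_{Z^*}
\end{equation}
for all $\varepsilon\in Z^*$ and all $\mu$-Lipschitz functions $\psi$, for instance $\psi=\mu|\cdot-z|$.
\item[(iv)] $M$ is bijective, and there are $s>d/2$ and $K$ such that
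\[
\|(1+|\cdot-z|)^sM^{-1}\varepsilon\|_Z\le K\|\varepsilon\|_{Z^*}
\]
for all $z\in\R^d$ and all $\varepsilon$ supported in $\Ball_1(z)$.
\end{enumerate}
If \textup{(i)} holds, then \textup{(iii)} holds with
\begin{equation}\label{eq:rate}
\mu=\frac1{120\Lambda^3K_oK_c},\qquad K=70\Lambda^2\max\{K_o,K_c\}^2 .
\end{equation}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(iii). By Lemma~\ref{lem:admissible}(a), the constants $m_o=1/(\Lambda K_o)$ and $m_c=1/(\Lambda K_c)$ are admissible. Let $m$ be the smaller one. Then $N\ge m\|\cdot\|_Z$ and $N^*\le\sqrt3\,m^{-1}\|\cdot\|_{Z^*}$. Theorem~\ref{thm:agmon} thus gives \eqref{eq:decay} with the constants \eqref{eq:rate} for every solution of \eqref{eq:system}. Taking $\psi=0$ shows that $M$ is bounded below. Since $M=M^*$, it is bijective.

(iii)$\Rightarrow$(iv). Take $\psi=\mu|\cdot-z|$. The function $(1+|\cdot-z|)^se^{-\psi}$ is bounded in $W^{1,\infty}$ uniformly in $z$. So is $\theta e^\psi$, where $\theta$ is a cutoff that equals one on $\Ball_1(z)$ and vanishes outside $\Ball_2(z)$.

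(iv)$\Rightarrow$(ii). We first note a localization estimate. If functions $\theta_j$ are bounded in $W^{1,\infty}$ and their supports have bounded overlap, then
\begin{equation}\label{eq:localization}
\sum_j\|\theta_jf\|_{V^*}^2\lesssim\|f\|_{V^*}^2 .
\end{equation}
Indeed, if $g\in V$ is the Riesz representative of $f$, then $\|\theta_jf\|_{V^*}^2\lesssim\int_{\Omega\cap\operatorname{supp}\theta_j}|g|^2+|\nabla g|^2$.

Let $(\theta_j)$ be a partition of unity formed by lattice translates of one smooth function, with $\theta_j$ supported in $\Ball_1(z_j)$. Put $w_j=(1+|\cdot-z_j|)^s$. Then $|\nabla w_j^{-1}|\le sw_j^{-1}$, and $\sum_jw_j^{-2}$ is bounded because $2s>d$. We apply the Cauchy--Schwarz inequality pointwise to the finite sum $M^{-1}\varepsilon=\sum_jw_j^{-1}\,w_jM^{-1}(\theta_j\varepsilon)$ and to its gradient. This gives
\[
\|M^{-1}\varepsilon\|^2\lesssim\sum_j\|w_jM^{-1}(\theta_j\varepsilon)\|^2\le K^2\sum_j\|\theta_j\varepsilon\|^2\lesssim K^2\|\varepsilon\|^2 .
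\]

(ii)$\Rightarrow$(i). Apply Lemma~\ref{lem:admissible}(b), and take $u=0$ in \eqref{eq:adm1} and $w=0$ in \eqref{eq:adm2}.
\end{proof}

In particular, uniform algebraic decay of order $s>d/2$ is automatically exponential.

\subsection{Discussion and examples}
\begin{remark}
Condition \eqref{eq:coercive} implies $\alpha\|y\|\le\|Ay\|+\|K_C\|\|Cy\|$ and $\alpha\|p\|\le\|A^*p\|+\|K_B\|\|B^*p\|$, and hence \eqref{eq:hautus}. Moreover, Lemma~\ref{lem:admissible}(b) and Theorem~\ref{thm:agmon} always give a rate of order $1/\|M^{-1}\|$ with a prefactor of order $\|M^{-1}\|$. Thus \cite[Theorems 2 and 9]{GSW} are recovered up to constants.
\end{remark}

\begin{example}[The rate \eqref{eq:rate} has optimal order]
Take the model of Section~\ref{sec:motivation} with $S=\Omega=(-L,L)$ and $V=H^1_0(\Omega)$. From $\|y\|_V^2=\langle Ay,y\rangle+2\|y\|_{L^2}^2$ we get \eqref{eq:hautus} with $K_o=2/\beta_o$ and $K_c=2/\beta_c$. So \eqref{eq:rate} gives $\mu=\beta_o\beta_c/480$.

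Conversely, suppose that \eqref{eq:decay} holds with a rate $\mu$ for all $L$. Let $h$ be the triple $(y,u,p)$ corresponding to $w=e^{\mathrm{i}\xi x}$. Let $\theta$ be smooth, with $\theta=0$ for $x<0$ and $\theta=1$ for $x>1$. Applying the optimality system to $\theta h$ produces a perturbation $\varepsilon$ supported in $[0,1]$. As $L\to\infty$, a subsequence of $M^{-1}\varepsilon$ converges weakly to a solution $h'$ on $\R$ with $e^{\mu|x|}h'\in L^2$. Equation \eqref{eq:ode} has no nonzero solution in $L^2(\R)$, so $h'=\theta h$. Hence $\mu\le\operatorname{Im}\xi\le\beta_o\beta_c/2$.

For $L\in\pi\mathbb{N}$ and $p=\sin x$ we have $M(0,-\beta_cp,p)=(0,0,-\beta_c^2p)$, so $\|M^{-1}\|\ge\beta_c^{-2}$. For $\beta_o=1$, the rate of \cite{GSW} is therefore $O(\beta_c^2)$, while the true order is $\beta_c$.
\end{example}

Nonconstant weights give more. We call the problem \emph{distributed} if $U=L^2(\Omega_c)$ and $Y=L^2(\Omega_o)$ for measurable sets $\Omega_c,\Omega_o\subset\Omega$, with $B$ the extension by zero and $C$ the restriction. We also use the ellipticity condition
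\begin{equation}\label{eq:elliptic}
a\,v\cdot v\ge\Lambda^{-1}|v|^2\qquad\text{for all }v\in\R^d .
\end{equation}
In the next statement, $K_o=K_c=\infty$ is allowed. In that case \eqref{eq:hautus} is no assumption at all.

\begin{corollary}\label{cor:walls}
Consider a distributed problem satisfying \eqref{eq:elliptic}, and let \eqref{eq:hautus} hold with $K_o,K_c\in[1,\infty]$. For $i\in\{o,c\}$ put
\[
n_i=\min\{1,\dist(\cdot,\Omega\setminus\Omega_i)\}+K_i^{-1},\qquad\varrho(x,z)=\inf_\Gamma\int_\Gamma n_on_c\,\mathrm{d}s,
\]
where $\Gamma$ ranges over the Lipschitz curves from $z$ to $x$. There is $\mu_0>0$ such that, with $\psi=\mu_0\varrho(\cdot,z)$, every solution of \eqref{eq:system} satisfies
\[
\|e^\psi y\|_{n_o}+\|e^\psi u\|+\|e^\psi p\|_{n_c}\lesssim\|e^\psi\varepsilon_1\|^*_{n_o}+\|e^\psi\varepsilon_2\|+\|e^\psi\varepsilon_3\|^*_{n_c}.
\]
Both $\mu_0$ and the implied constant depend only on $\Lambda$.
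\end{corollary}
\begin{proof}
Let $\zeta=\min\{1,\dist(\cdot,\Omega\setminus\Omega_o)\}$ and $G=\|\zeta\nabla y\|_{L^2}$ for $y\in V$. Both $\zeta$ and $\nabla\zeta$ vanish a.e.\ on $\Omega\setminus\Omega_o$. Hence $\|\zeta^2y\|_V\le G+3\|Cy\|$ and
\begin{equation}\label{eq:caccioppoli}
\min\{\langle Ay,\zeta^2y\rangle,\langle A^*y,\zeta^2y\rangle\}\ge\Lambda^{-1}G^2-3\Lambda\|Cy\|\,(G+\|Cy\|).
\end{equation}
Young's inequality gives the Caccioppoli estimate $\|y\|_\zeta\lesssim\|Ay\|_{V^*}+\|Cy\|$. Adding \eqref{eq:hautus} yields $\|y\|_{n_o}\lesssim\|Ay\|_{V^*}+\|Cy\|$. The same argument applies to $A^*$ and $\Omega_c$. By Lemma~\ref{lem:admissible}(a), $(\kappa n_o,\kappa n_c)$ is admissible for some $\kappa=\kappa(\Lambda)>0$. The weights are continuous, so $|\nabla\varrho(\cdot,z)|\le n_on_c$ a.e. Now apply Theorem~\ref{thm:agmon} with $\mu_0=\kappa^2/(120\Lambda)$.
\end{proof}

\begin{example}[An exponential gain]
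Let $4\le\ell\le L$, $\Omega=(-L,L)$ and $A=-\partial_x^2+c$. Here $c$ is the $2\ell$-periodic extension of $1-2\operatorname{sech}^2x$ from $(-\ell,\ell)$. Control and observation act on the intervals of length $4$ centered at the odd multiples of $\ell$. By Theorem~\ref{thm:thick} below, $K_o$ and $K_c$ are finite and independent of $L$. Since $\varrho(x,z)\ge|x-z|/\ell-2$, local perturbations decay at the rate $\mu_0/\ell$, with an absolute constant $\mu_0$.

On the other hand, $A\operatorname{sech}=0$ on $(-\ell,\ell)$. Cutting off $\operatorname{sech}$ near the ends of the central gap gives a function $y$ with $\|y\|\gtrsim1$ and $\|M(y,0,0)\|\lesssim e^{-\ell}$. So the rate of \cite{GSW} is $O(e^{-\ell})$.
\end{example}

\section{Spatial decay: Parabolic problems}\label{sec:parabolic}
Let $H=L^2(\Omega)$, $\cV=L^2(0,T;V)$ and $W=\{y\in\cV:\dot y\in\cV^*\}$. We consider
\begin{equation}\label{eq:ocp-parabolic}
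\min\ \tfrac12\|C(y-y_d)\|^2_{L^2(0,T;Y)}+\tfrac12\|u\|^2_{L^2(0,T;U)}\quad\text{s.t.}\quad\dot y+Ay+Bu=f,\quad y(0)=y^0 .
\end{equation}
The coefficients may depend on time and satisfy \eqref{eq:elliptic}. Assumption~\ref{as:standing} is imposed with $\cV$, $L^2(0,T;U)$ and $L^2(0,T;Y)$ in place of $V$, $U$ and $Y$.

Put $X=\cV\times H$, and for $y,p\in W$ define
\[
\mathbf{A}y=(\dot y+Ay,\,y(0)),\quad\mathbf{A}^\dagger p=(-\dot p+A^*p,\,p(T)),\quad\hat y=(y,y(T)),\quad\check p=(p,p(0)).
\]
We embed $\cV^*$ in $X^*$ by $f\mapsto(f,0)$. The optimality system is then governed by
\[
M(y,u,p)=(C^*Cy+\mathbf{A}^\dagger p,\ u+B^*p,\ \mathbf{A}y+Bu),
\]
so perturbations of the initial and terminal conditions are included. We measure $(y,u,p)$ by the norm of $(\hat y,u,\check p)$ in $Z=X\times L^2(0,T;U)\times X$. For time-independent weights we set
\[
\|(v,h)\|_m^2=\int_0^T\|v(t)\|_m^2\,\mathrm{d}t+\|mh\|_H^2,
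\]
and $\|\cdot\|_m^*$ is the dual quantity on $X^*$. The counterpart of \eqref{eq:hautus} is, for all $y,p\in W$,
\begin{equation}\label{eq:hautus-parabolic}
K_o^{-1}\|\hat y\|_X\le\|\mathbf{A}y\|_{X^*}+\|Cy\|,\qquad K_c^{-1}\|\check p\|_X\le\|\mathbf{A}^\dagger p\|_{X^*}+\|B^*p\| .
\end{equation}

\begin{theorem}\label{thm:parabolic}
Replace $A$, $A^*$, $V^*$ and \eqref{eq:hautus} by $\mathbf{A}$, $\mathbf{A}^\dagger$, $X^*$ and \eqref{eq:hautus-parabolic}, and measure $y,p\in W$ through $\hat y,\check p$. Then Theorems~\ref{thm:agmon} and~\ref{thm:main} and Corollary~\ref{cor:walls} hold for \eqref{eq:ocp-parabolic} and time-independent $\psi$, uniformly in $T$. The explicit constants are unchanged. Moreover, \eqref{eq:decay} implies the same bound for $\|e^\psi y\|_W+\|e^\psi p\|_W$, with a larger uniform $K$.
\end{theorem}
\begin{proof}
We verify the five facts on which Section~\ref{sec:elliptic} rests.

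\emph{Duality.} Integration by parts in time gives $\langle\mathbf{A}y,\check p\rangle=\langle\mathbf{A}^\dagger p,\hat y\rangle$. Hence \eqref{eq:energy} holds with $\hat y$ and $\check p$ on its right-hand side. The proofs of Lemmas~\ref{lem:admissible} and~\ref{lem:apriori} then apply, with $g\in X^*$.

\emph{Bijectivity.} The maps $\mathbf{A},\mathbf{A}^\dagger:W\to X^*$ are isomorphisms. Eliminating $y$ and $p$ from \eqref{eq:system} leaves an equation for $u$ with the invertible operator $I+S^*S$, where $S=C\mathbf{A}^{-1}B$. So $M$ is always bijective.

\emph{Conjugation.} We have $e^\psi\mathbf{A}e^{-\psi}=\mathbf{A}-F_\psi$ and $e^\psi\mathbf{A}^\dagger e^{-\psi}=\mathbf{A}^\dagger-F^*_{-\psi}$, and \eqref{eq:F} can be integrated in time.

\emph{Localization.} Estimate \eqref{eq:localization} can be integrated in time, and it is immediate in $H$.

\emph{The Caccioppoli estimate.} Integrate \eqref{eq:caccioppoli} in time and add
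\[
\langle\dot y,\zeta^2y\rangle=\tfrac12\|\zeta y(T)\|_H^2-\tfrac12\|\zeta y(0)\|_H^2 .
\]
This gives $\|\hat y\|_\zeta\lesssim\|\mathbf{A}y\|_{X^*}+\|Cy\|$. Reversing time gives the estimate for $\check p$.

Finally, the conjugated state and adjoint equations bound $e^\psi\dot y$ and $e^\psi\dot p$ in $\cV^*$ by quantities already estimated in \eqref{eq:decay}.
\end{proof}

The hypothesis of \cite[Theorem 13]{GSW} is \eqref{eq:coercive} on $\cV$. Testing $\mathbf{A}y$ with $y$ and $\mathbf{A}^\dagger p$ with $p$ shows that it implies \eqref{eq:hautus-parabolic}.

\section{Spatial decay: Thick control and observation regions}\label{sec:thick}
We now consider distributed problems. In the parabolic case, $\Omega_c$ and $\Omega_o$ may be arbitrary measurable subsets of $(0,T)\times\Omega$, and the control and output spaces are $L^2(\Omega_c)$ and $L^2(\Omega_o)$.

\begin{definition}
Let $\ell,\gamma>0$. A measurable set $S\subset\Omega$ is \emph{$(\ell,\gamma)$-thick} if $|S\cap\Ball_\ell(x)|\ge\gamma$ for all $x\in\Omega$. A measurable set $S\subset(0,T)\times\Omega$ is \emph{$(\ell,\gamma)$-thick} if
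\[
\big|S\cap\big((t,t+\ell)\times\Ball_\ell(x)\big)\big|\ge\gamma\qquad\text{for all }x\in\Omega,\ 0\le t\le T-\ell .
\]
\end{definition}

\begin{definition}
A family $\mathcal{O}$ of bounded Lipschitz domains is \emph{regular} if for each $R>0$ there are $\kappa\ge1$ and finitely many bounded connected Lipschitz domains $G$ with the following property. For all $\Omega\in\mathcal{O}$ and $x\in\Omega$, there is a $\kappa$-bi-Lipschitz image $D$ of one of these $G$ with $\Omega\cap\Ball_R(x)\subset D\subset\Omega$. We call such a set $D$ an \emph{$R$-cell}.
\end{definition}

The boxes with all sides at least one form a regular family. So do the dilations $L\Omega_0$, $L\ge1$, of any bounded connected Lipschitz domain $\Omega_0$. Indeed, if $L/R$ is large, take for $D$ a ball or a piece of a boundary chart. Otherwise take $D=L\Omega_0$.

\begin{assumption}\label{as:lipschitz}
In addition to Assumption~\ref{as:standing} and \eqref{eq:elliptic}, the matrix $a$ is symmetric and $\Lambda$-Lipschitz in all variables, and $|\Div b|\le\Lambda$.
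\end{assumption}

\begin{theorem}\label{thm:thick}
The following holds for elliptic and for parabolic distributed problems.
\begin{enumerate}
\item[(a)] Let $\Omega$ belong to a regular family $\mathcal{O}$, let Assumption~\ref{as:lipschitz} hold, and let $\Omega_c$ and $\Omega_o$ be $(\ell,\gamma)$-thick. Then $M$ is bijective and \eqref{eq:decay} holds, with $\mu$ and $K$ depending only on $\mathcal{O},\Lambda,\ell,\gamma$.
\item[(b)] Let $A=-\Delta-k^2$ with a fixed $k\ge0$. Consider a family of problems on the domains $L\Omega_0$, where $\Omega_0$ is a bounded connected Lipschitz domain. Then \eqref{eq:decay} holds with uniform constants for all sufficiently large $L$ if and only if there are $\ell,\gamma>0$ such that $\Omega_c$ and $\Omega_o$ are $(\ell,\gamma)$-thick for all sufficiently large $L$.
\end{enumerate}
\end{theorem}

\subsection{A local inequality}
We use the following consequence of \cite[Theorem 2]{EFV}.
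\begin{quote}
(UC) Let $I$ be an open interval, and let $D$ be open and connected. Let $y$ be a local weak solution of $\dot y-\Div(a\nabla y)+b\cdot\nabla y+cy=0$ in $I\times D$. Assume that $a$ is symmetric, uniformly elliptic and Lipschitz, and that $b,c$ are bounded. If $y(s)$ vanishes on a set of positive measure for some $s\in I$, then $y(s)=0$ in $D$.
\end{quote}
Indeed, by interior regularity the cited theorem applies. It shows that, near each point, $|y(s)|$ either vanishes identically or is a Muckenhoupt weight and thus positive a.e. Since $D$ is connected, the same alternative holds everywhere.

\begin{lemma}\label{lem:local}
Let $I$ be an interval of length $\ell$, and let $R,\eta>0$. There is $K_*=K_*(\mathcal{O},R,\eta,\Lambda,\ell,\gamma)$ with the following property. Let $D$ be an $R$-cell, let the coefficients satisfy Assumption~\ref{as:lipschitz} on $I\times D$, and let $E\subset I\times D$ be measurable with $|E|\ge\gamma$. Then every $y\in L^2(I;H^1(D))$ with $f=\dot y+Ay\in L^2(I;H^{-1}(D))$ satisfies
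\[
\essinf_{s\in I}\|y(s)\|_{L^2(D)}\le\eta\|y\|_{L^2(I;H^1(D))}+K_*\big(\|f\|_{L^2(I;H^{-1}(D))}+\|y\|_{L^2(E)}\big).
\]
\end{lemma}
\begin{proof}
Suppose that the claim fails for $K_*=n$, with data $D_n,E_n,a_n,b_n,c_n,y_n$, for every $n$. Normalize $\|y_n\|_{L^2(I;H^1(D_n))}=1$. The left-hand side is then at most $\ell^{-1/2}$. Therefore
\begin{equation}\label{eq:contradiction}
\|f_n\|\to0,\qquad\|y_n\|_{L^2(E_n)}\to0,\qquad\|y_n(s)\|_{L^2(D_n)}\ge\eta\ \text{ for a.e.\ }s .
\end{equation}
We pass to subsequences without further mention.

\emph{Step 1: The limit domain.} After translations, $D_n=\Phi_n(G)$ for a single $G$, and the $\kappa$-bi-Lipschitz maps $\Phi_n$ converge uniformly to a $\kappa$-bi-Lipschitz map $\Phi$. The set $D=\Phi(G)$ is open and connected. For $g\in G$, the set $D_n$ contains the ball of radius $\dist(g,\partial G)/\kappa$ around $\Phi_n(g)$. So every $D'\Subset D$ lies in $D_n$ for large $n$.

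Given $\delta>0$, choose $G'\Subset G$ with $\kappa^d|G\setminus G'|\le\delta$, and a smooth open $D'$ with $\Phi(\overline{G'})\subset D'\Subset D$. For large $n$ we have $\Phi_n(G')\subset D'$, and hence $|D_n\setminus D'|\le\delta$.

\emph{Step 2: Strong convergence.} Pulling back to $G$ gives $\|v\|_{L^q(D_n)}\lesssim\|v\|_{H^1(D_n)}$ for some $q>2$, uniformly in $n$. By H\"older's inequality,
\[
\|y_n\|_{L^2(I\times(D_n\setminus D'))}\lesssim\delta^{1/2-1/q}.
\]
The derivatives $\dot y_n$ are bounded in $L^2(I;H^{-1}(D'))$. By the Aubin--Lions lemma, $(y_n)$ is precompact in $L^2(I\times D')$. Extend $y_n$ by zero and let $\delta\to0$ along a diagonal sequence. Then $y_n\to y$ in $L^2(I\times\R^d)$, where $y$ vanishes outside $I\times D$. Moreover, $\nabla y_n\rightharpoonup\nabla y$ on each $I\times D'$. By \eqref{eq:contradiction}, $\|y(s)\|_{L^2(D)}\ge\eta$ for a.e.\ $s$.

\emph{Step 3: The limit equation.} Locally in $I\times D$, the matrices $a_n$ converge uniformly to some $a$, and $(b_n,\Div b_n,c_n)$ converges weakly-$*$ to some $(b,\Div b,c)$. For a test function $v$ we write the drift term as $-\iint y_n(b_n\cdot\nabla v+v\Div b_n)$. Every term now passes to the limit, so $y$ solves an equation as in (UC).

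\emph{Step 4: Uniqueness.} Let $\theta\ge0$ be a weak-$*$ limit of $\chi_{E_n}$. Since $|D_n\setminus D|\to0$, we have $\iint_{I\times D}\theta\ge\gamma$. Since $y_n^2\to y^2$ in $L^1$, we have $\iint\theta y^2=\lim\|y_n\|^2_{L^2(E_n)}=0$. Thus $y$ vanishes on a subset of $I\times D$ of positive measure. By Fubini's theorem and (UC), $y(s)=0$ for all $s$ in a set of positive measure. This contradicts Step~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thick}}
Lemma~\ref{lem:local} controls the state on each cell at one time, and that time depends on the cell. We propagate these bounds forward with cutoffs so wide that the exchange between cells is small.

\begin{proof}[Proof of (a), parabolic case]
By Theorem~\ref{thm:parabolic}, it suffices to prove \eqref{eq:hautus-parabolic}. In this proof, $\lesssim$ hides constants depending only on $d,\Lambda,\ell$. For $v\in W$ and $0\le s<t\le\min\{s+2\ell,T\}$, G\aa rding's inequality and Gronwall's lemma give
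\begin{equation}\label{eq:gronwall}
\|v\|^2_{L^2(s,t;V)}\lesssim\|v(s)\|_H^2+\|\dot v+Av\|^2_{L^2(s,t;V^*)}.
\end{equation}

Fix $\phi\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\mathbb{Z}^d}\phi(\cdot-j)^2=1$. For $R\ge\max\{1,\ell\}$ put
\[
\phi_j=\phi(\cdot/R-j),\qquad S_j=\Omega\cap R\big(j+(-1,1)^d\big).
\]
Then $\|v\|_V^2\le\sum_j\|\phi_jv\|_V^2$, and the sets $S_j$ overlap at most $2^d$ times. For each nonempty $S_j$, choose a $2\sqrt dR$-cell $D_j$ associated with a point $x_j\in S_j$. It contains $S_j$ and $\Omega\cap\Ball_\ell(x_j)$. The cells have bounded diameter, so they overlap at most $N_R$ times, where $N_R$ depends only on $\mathcal{O}$ and $R$.

Let $y\in W$ and $f=\dot y+Ay$. Let $I_0,\dots,I_n$ be the nonempty intervals $I_k=(k\ell,(k+1)\ell)\cap(0,T)$. For $k<n$, put $J_k=I_k\cup I_{k+1}$. By \eqref{eq:commutator},
\[
\|(\partial_t+A)(\phi_jy)-\phi_jf\|_{V^*}\lesssim R^{-1}\|y\|_{H^1(S_j)}\qquad\text{for a.e.\ }t .
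\]
Apply \eqref{eq:gronwall} to $\phi_jy$, starting from any $s\in I_k$. This gives
\[
\|\phi_jy\|^2_{L^2(I_{k+1};V)}\lesssim\essinf_{s\in I_k}\|y(s)\|^2_{L^2(D_j)}+\|\phi_jf\|^2_{L^2(J_k;V^*)}+R^{-2}\|y\|^2_{L^2(J_k;H^1(S_j))}.
\]
For $k<n$, the interval $I_k$ has length $\ell$. So the set $E=\Omega_o\cap(I_k\times D_j)$ has measure at least $\gamma$, and Lemma~\ref{lem:local} bounds the first term on the right.

We sum over $j$ and $k$ using \eqref{eq:localization}. We also use $\sum_j\|f\|^2_{H^{-1}(D_j)}\le N_R\|f\|^2_{V^*}$, which follows from the same Riesz representation. On $I_0$ we apply \eqref{eq:gronwall} with $s=0$. Altogether,
\[
\|y\|_\cV^2\lesssim\|y(0)\|_H^2+\|f\|^2_{\cV^*}+(R^{-2}+N_R\eta^2)\|y\|^2_\cV+N_RK_*^2\big(\|f\|^2_{\cV^*}+\|Cy\|^2\big).
\]
Choose first $R$ large and then $\eta$ small. The third term is then absorbed by the left-hand side. Finally,
\[
\|y(T)\|_H^2\le\|y(0)\|_H^2+2\|f-Ay\|_{\cV^*}\|y\|_\cV .
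\]
This proves the first inequality in \eqref{eq:hautus-parabolic}, with $K_o$ independent of $\Omega$ and $T$.

For the second inequality, reverse time. Estimate \eqref{eq:gronwall} and the commutator bound also hold for $A^*$. In the interior of $\Omega$ we have $A^*p=-\Div(a\nabla p)-b\cdot\nabla p+(c-\Div b)p$. So Lemma~\ref{lem:local} applies with $2\Lambda$ in place of $\Lambda$, and the same argument works with $\Omega_c$.
\end{proof}

\begin{proof}[Proof of (a), elliptic case]
The set $(0,T)\times\Omega_o$ is $(\ell,\ell\gamma)$-thick. For a time-independent $y\in V$, inequality \eqref{eq:hautus-parabolic} gives
\[
K_o^{-1}\sqrt T\|y\|_V\le\|y\|_H+\sqrt T\big(\|Ay\|_{V^*}+\|y\|_{L^2(\Omega_o)}\big).
\]
Divide by $\sqrt T$ and let $T\to\infty$. The same applies to $A^*$ and $\Omega_c$. Thus \eqref{eq:hautus} holds, and Theorem~\ref{thm:main} gives the claim.
\end{proof}

\begin{proof}[Proof of (b)]
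Sufficiency follows from (a). For necessity, Theorem~\ref{thm:main} provides \eqref{eq:hautus} with uniform constants. Let $\Ball_r(z)\subset\Omega$ with $r\ge1$. Take $\phi\in C_c^\infty(\Ball_1(0);[0,1])$ equal to one on $\Ball_{1/2}(0)$, and put
\[
y(x)=\phi\big((x-z)/r\big)\cos\big(k(x_1-z_1)\big).
\]
With constants depending only on $d$ and $k$,
\[
\|y\|_V\gtrsim r^{d/2},\qquad\|Ay\|_{V^*}\lesssim r^{d/2-1},\qquad\|Cy\|\le|\Omega_o\cap\Ball_r(z)|^{1/2}.
\]
Fix $r$ large in terms of $K_o$ and $K_c$. Then \eqref{eq:hautus} forces $|\Omega_o\cap\Ball_r(z)|\ge\gamma$ for a uniform $\gamma>0$, and likewise for $\Omega_c$.

By the interior cone condition for $\Omega_0$, there is $\ell\ge r$ with the following property. For all large $L$ and all $x\in L\Omega_0$, the set $L\Omega_0\cap\Ball_\ell(x)$ contains a ball of radius $r$. Hence both regions are $(\ell,\gamma)$-thick.

In the parabolic case, multiply $y$ by $\phi_0((t-t_0)/r)$, where $0\ne\phi_0\in C_c^\infty((0,1);[0,1])$ and $0\le t_0\le T-r$. The initial and terminal values vanish, and the time derivative has relative size $O(1/r)$. So the same argument applies to \eqref{eq:hautus-parabolic}.
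\end{proof}

\begin{remark}
Part (b) proves the loss of uniform decay that was observed numerically in \cite[Section 4.3]{GSW} for $\Omega_c=\Omega_o=(0,L/2)^2\subset(0,L)^2$. By part (a), the size of the uncontrolled region is not the cause: its volume fraction may be any fixed number below one.

For $d\ge3$, Lipschitz continuity of $a$ cannot be weakened to H\"older continuity. Filonov \cite{Fi} constructed a H\"older continuous elliptic matrix $a$ for which $-\Div(a\nabla\cdot)$ has a compactly supported eigenfunction $y$, with eigenvalue $\lambda$. In large boxes, the complement of its support is thick. If we observe there and take $b=0$, $c=-\lambda$, then $M(y,0,0)=0$.
\end{remark}

\subsection{Control constraints}
Add the constraint $u_a\le u\le u_b$, with constants $u_a<u_b$, to the distributed problem \eqref{eq:ocp-parabolic}. The unique optimal control satisfies $u^*=\Pi(-p)$ on $\Omega_c$, where $\Pi$ is the projection onto $[u_a,u_b]$; see \cite[Chapter 3]{Tr}. The set on which the constraint is inactive is in general only measurable and moves in time. Theorem~\ref{thm:thick} allows such sets.

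\begin{corollary}\label{cor:box}
Let $\Omega$ belong to a regular family $\mathcal{O}$, and let Assumption~\ref{as:lipschitz} hold. Suppose that $\Omega_o$ and
\[
E=\{(t,x)\in\Omega_c:\ u_a+\sigma\le u^*(t,x)\le u_b-\sigma\}
\]
are $(\ell,\gamma)$-thick for some $\sigma>0$. Perturb the data $(y_d,f,y^0)$, and put $\varepsilon=(C^*C\delta y_d,\,0,\,(\delta f,\delta y^0))$. There are $\mu,K,r>0$, depending only on $\mathcal{O},\Lambda,\ell,\gamma$, such that the following holds. If $\|\varepsilon\|_{Z^*}\le r\sigma$, then the change in the optimal solution satisfies
\[
\|e^\psi(\delta y,\delta u,\delta p)\|_Z\le K\|e^\psi\varepsilon\|_{Z^*}\qquad\text{for all $\mu$-Lipschitz }\psi .
\]
\end{corollary}
\begin{proof}
Consider the perturbation $\tau\varepsilon$ for $\tau\in[0,1]$. Since $\Pi$ is nondecreasing and $1$-Lipschitz, $\delta u=-\theta\,\delta p$ on $\Omega_c$ for a measurable $\theta$ with values in $[0,1]$. On $E'=E\cap\{|\delta u|<\sigma\}$ both controls are inactive, so we may take $\theta=1$ there. Put $v=-\sqrt\theta\,\delta p$, so that $\delta u=\sqrt\theta\,v$. Then $(\delta y,v,\delta p)$ solves the linear system \eqref{eq:system} with right-hand side $\tau\varepsilon$ and input operator $B_\theta=B\sqrt\theta$. Moreover, $\|B_\theta^*p\|\ge\|p\|_{L^2(E')}$ for all $p$.

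Suppose that $\|\delta u\|^2\le\gamma\sigma^2/2$. By Chebyshev's inequality, $E'$ is then $(\ell,\gamma/2)$-thick. So \eqref{eq:hautus-parabolic} holds for $B_\theta$ by the proof of Theorem~\ref{thm:thick}. Theorem~\ref{thm:parabolic} gives the asserted estimate for this $\tau$, with uniform $\mu$ and $K$. Taking $\psi=0$ and $r=\sqrt\gamma/(2K)$, we obtain the stronger bound $\|\delta u\|^2\le\gamma\sigma^2/4$.

The optimal control minimizes a fixed strongly convex quadratic functional plus a linear term that is affine in $\tau$. Hence $\delta u$ is continuous in $\tau$, and it vanishes at $\tau=0$. The supposition therefore holds for all $\tau\in[0,1]$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}
Uniform exponential decay in elliptic and parabolic linear-quadratic control is equivalent to two Hautus-type inequalities. The product of the associated weights gives a local decay rate. For distributed problems with Lipschitz diffusion, thick regions always suffice, and for the model equations nothing less does.

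Two questions remain open here. One is the explicit dependence of the rate in Theorem~\ref{thm:thick} on $\ell$, $\gamma$ and $\Lambda$. The other is a geometric description of the boundary control regions that satisfy \eqref{eq:hautus}.

\end{document}
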